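\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}\renewcommand{\P}{\mathbb P}
\newcommand{\bB}{\mathbf B}\newcommand{\bZ}{\mathbf Z}
\newcommand{\bY}{\mathbf Y}\newcommand{\bP}{\mathbf P}
\newcommand{\hY}{\hat{\mathbf Y}}\newcommand{\hJ}{\hat{\mathcal J}}
\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
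\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}\newcommand{\cX}{\mathcal X}
\newcommand{\ball}{\mathsf D}\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Regularisation by rough path lifts of fractional Brownian motions:\\ every $H<1/2$ and irregular diffusion coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove strong existence, path-by-path uniqueness, and the existence of a differentiable flow for rough differential equations driven by fractional Brownian motion with any Hurst parameter $H\in(0,1/2)$. The drift is a distribution in $\cC^\alpha$, $\alpha>1-1/(2H)$, and the nondegenerate diffusion coefficient lies in $\cC^\gamma$, $\gamma>1/(2H)$. The result covers the Gaussian lift for $H>1/4$ and the Nualart--Tindel lift for every $H$. It extends a theorem of Dareiotis, Gerencs\'er, L\^e and Ling, which requires $H>1/3$ and a smooth diffusion coefficient. For the Gaussian lift the range of exponents is exact: differentiability of the flow can fail at either endpoint, and for $\gamma<1/(2H)$ there may be no strong solution.
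\end{abstract}

\tableofcontents

\section{Introduction}
Throughout, $B$ is a fractional Brownian motion in $\R^{d_0}$ whose Hurst parameter $H$ is any number in $(0,1/2)$. This paper is about the equation
\begin{equation}\label{eq:main}
X_t=x+\int_0^t b(X_r)\,dr+\int_0^t\sigma(X_r)\,d\bB_r
\end{equation}
in $\R^d$, where $\bB$ is a rough path above $B$, the matrix $\sigma$ is nondegenerate, and \emph{both} coefficients are irregular.

For constant $\sigma$, Catellier and Gubinelli \cite{CG} showed that \eqref{eq:main} is well-posed when $b\in\cC^\alpha$ with $\alpha>1-1/(2H)$, which allows distributions. The first results with multiplicative noise \cite{DG,CD} need $\alpha>0$. Dareiotis, Gerencs\'er, L\^e and Ling \cite{DGLL} then reached the condition of \cite{CG} for $H\in(1/3,1/2)$ and smooth $\sigma$. Their proof rests on Malliavin calculus for the driftless flow and uses at least five derivatives of $\sigma$.

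A second line of work takes $b=0$ and lowers the regularity of $\sigma\in\cC^\gamma$. Rough path theory gives uniqueness for $\gamma>1/H$. Matsuda and Mayorcas \cite{MM} obtained pathwise uniqueness for $H\in(1/3,1/2]$ and $\gamma>1/H-1$, the range in which the rough integral is classically defined. Treating irregular $b$ and $\sigma$ together is left open in both \cite{DGLL} and \cite{MM}, and \cite{MM} also asks about flows and path-by-path uniqueness. More recent advances concern additive noise \cite{BLM} or the Brownian rough path \cite{HL}.

We show that \eqref{eq:main} is well-posed path by path, and generates a flow of diffeomorphisms, as soon as
\begin{equation}\label{eq:range}
\alpha>1-\frac1{2H},\qquad \gamma>\frac1{2H}.
\end{equation}
This includes coefficients for which neither integral in \eqref{eq:main} has a classical meaning. For $H>1/4$, two bounded derivatives of $\sigma$ always suffice. For $H\le1/4$ there is no Gaussian lift \cite{CQ}, and the theorem holds for every adapted geometric lift with the natural scaling that lies in a finite Wiener chaos. The precise statements are Theorems \ref{thm:main} and \ref{thm:sharp}.

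\subsection{Overview of the strategy}
\emph{One frequency at a time.} Let $\Phi^n$ be the flow of \eqref{eq:main} with coefficients mollified at scale $\ell=2^{-n}$. We compare $\Phi^{n+1}$ with $\Phi^n$. The noise covers the distance $\ell$ in time $\ell^{1/H}$. If $\gamma=\alpha-1+1/H$, then in this time the change in either coefficient moves the solution by $\ell^{1+\gamma}$. If these $\ell^{-1/H}$ displacements add up like martingale differences, their total is $\ell^{1+\gamma-1/(2H)}$. Condition \eqref{eq:range} says that this is much smaller than $\ell$, the scale on which $\Phi^n$ is smooth.

\emph{Holomorphic flows.} The comparison needs more derivatives of $\Phi^n$ than it returns for $\Phi^{n+1}$. We avoid this loss by the analytic smoothing of KAM theory \cite{Moser,Zehnder}. The mollified coefficients are entire, so a bound in the supremum norm for complex initial data controls all derivatives.

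\emph{Cancellation.} We condition each displacement on a slightly earlier time, as in the shifted form \cite{Ger} of stochastic sewing \cite{Le}. Over this gap, the flow is close to a polynomial in the iterated integrals of $B$. A finite dimensional Gaussian integration by parts then does the work of Malliavin calculus. This is why neither the value of $H$ nor the choice of the lift matters.

\emph{Closing the equation.} As in Lyons' definition \cite{Lyons}, a solution comes with a joint lift of $(B,X)$. We compare it with the lift along the flow and improve the local error until its order exceeds one. Uniqueness then follows from the regularity of the flow, by an argument that goes back to \cite{Sha}.

\subsection{Setup and notation}
\emph{Function spaces.} We write $\cC^r=B^r_{\infty,\infty}(\R^d)$, and call a function smooth if it is bounded with all its derivatives. Fix a real, even Schwartz function $\psi$ with $\hat\psi(k)=1$ for $|k|\le1$ and $\hat\psi(k)=0$ for $|k|\ge2$. The \emph{mollification} $f^\ell=f*\ell^{-d}\psi(\cdot/\ell)$ extends to an entire function. Complex balls are denoted by $\ball(z,r)$, and matrices carry the operator norm. For paths, $X_{s,t}=X_t-X_s$. Times lie in $[0,1]$.

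We put $Z_t=(t,B_t)$ and $V=(V_0,\dots,V_{d_0})=(b,\sigma_1,\dots,\sigma_{d_0})$, so that \eqref{eq:main} reads $dX=V(X)\,dZ$. Let $k_H=\lfloor1/(2H)\rfloor$. For $f=(f_0,\dots,f_{d_0})$, let $T_xf$ be the tuple whose $0$-th entry is zero and whose $j$-th entry, $j\ge1$, is the Taylor polynomial of $f_j$ at $x$ of degree $k_H$.

\emph{Rough paths.} A \emph{$\kappa$-rough path} is a weakly geometric $\kappa$-H\"older rough path; see \cite{FV} for the standard facts used below. Its components $\bY^w_{s,t}$ are defined for all words $w$, with $\bY^\emptyset=1$. They satisfy Chen's relation, the shuffle relations, and $|\bY^w_{s,t}|\le C_w|t-s|^{\kappa|w|}$.

If $\bY$ lies above $(B,X)$, its words consist of $B$-letters and $X$-letters. For smooth or polynomial $f=(f_0,\dots,f_{d_0})$ we set
\begin{equation}\label{eq:J}
\cJ^w_{s,t}(f)=\int_s^t\bY^w_{s,r}f_0(X_r)\,dr+\sum_{j\ge1}\int_s^t\bY^w_{s,r}f_j(X_r)\,dB^j_r.
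\end{equation}
The last terms are rough integrals against $\bY$, and are continuous in $(\bY,f)$. In the tensor algebra one has $\cJ_{s,t}=\cJ_{s,u}+\bY_{s,u}\otimes\cJ_{u,t}$. For a multi-index $\beta$ put
\[
\bY^{[w,\beta,j]}_{s,t}=\frac1{\beta!}\int_s^t\bY^w_{s,r}(X_{s,r})^\beta\,dB^j_r .
\]
By the shuffle relations this is a fixed linear combination of components $\bY^v_{s,t}$, where $v$ consists of the letters of $w$, of $|\beta|$ further $X$-letters, and of $j$. For every $k$,
\begin{equation}\label{eq:J-Taylor}
\int_s^t\bY^w_{s,r}f_j(X_r)\,dB^j_r=\sum_{|\beta|\le k}\partial^\beta f_j(X_s)\bY^{[w,\beta,j]}_{s,t}+O(|t-s|^{\kappa k}),
\end{equation}
with no remainder if $f_j$ is a polynomial of degree at most $k$.

\emph{Probabilistic setup.} Let $(\cF_t)$ be the completed filtration of $B$. It is also the filtration of the Wiener process $W$ in the Volterra representation of $B$. With $\E_s=\E(\cdot|\cF_s)$, the vector $B_t-\E_sB_t$ is independent of $\cF_s$, and its coordinates are i.i.d.\ centred Gaussians with variance at least $c|t-s|^{2H}$. A \emph{polynomial of degree $k$ in $W$} is an element of the sum of the Wiener chaoses of order at most $k$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$.

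\subsection{Formulation}
\begin{assumption}\label{asn:lift}
Almost surely, $\bB$ is a $\kappa$-rough path above $B$ for all $\kappa<H$. For $|w|\le1/H$, the variable $\bB^w_{s,t}$ is $\cF_t$-measurable and is a polynomial in $W$ of degree bounded uniformly in $s,t$. Moreover, $\sup_{s<t}|\bB^w_{s,t}|/|t-s|^{\kappa|w|}$ has all moments for all $\kappa<H$.
\end{assumption}

For $H>1/4$ the Gaussian lift satisfies this, being the limit of the lifts of piecewise linear approximations \cite{CQ}, \cite[Chapter 15]{FV}. For every $H<1/2$, Nualart and Tindel \cite{NT} construct a geometric rough path above $B$ in which $\bB^w_{s,t}$ is a sum of $|w|$-fold Stratonovich integrals of deterministic kernels against $W|_{[0,t]}$, and $\|\bB^w_{s,t}\|_2\le C|t-s|^{H|w|}$. By hypercontractivity and Kolmogorov's criterion, it satisfies the assumption too.

\begin{assumption}\label{asn:coef}
One has $b\in\cC^\alpha$ and $\sigma\in\cC^\gamma$ with \eqref{eq:range}, and $\sigma\sigma^*\succeq\lambda I$ for some $\lambda>0$.
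\end{assumption}

An \emph{approximating sequence} is a sequence of smooth $V^{(m)}$ converging to $V$ in $\cC^{\alpha'}\times(\cC^{\gamma'})^{d_0}$, for some $(\alpha',\gamma')$ satisfying \eqref{eq:range}. Mollifications are an example. Let $\bP_{s,t}(x)$ be the increment of the rough path above $(B,\tilde X)$, where $\tilde X$ solves the classical equation with polynomial coefficients $d\tilde X=(T_x\sigma)(\tilde X)\,d\bB$, $\tilde X_s=x$. It is defined for small $t-s$, uniformly in $x$.

The next definition combines that of \cite{Lyons} with the usual regularisation of singular coefficients \cite{BC}.

\begin{definition}\label{def:sol}
Fix $\omega$ and a sequence $(V^{(m)})$. A path $X$ on a closed interval is a \emph{solution} of \eqref{eq:main} if there are $\kappa<H$, $\theta\in(1-\frac\kappa{2H},H+\frac12]$, and a $\kappa$-rough path $\bY$ above $(B,X)$ extending $\bB$, such that:
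\begin{enumerate}[(i)]
\item for $1\le|w|\le1/\kappa$ and small $t-s$, one has $|\bY^w_{s,t}-\bP^w_{s,t}(X_s)|\le C|t-s|^{\theta+\kappa(|w|-1)}$;
\item for all words $w$ with $\theta+\kappa|w|\le1$ and all $s\le t$,
\[
\int_s^t\bY^w_{s,r}\,dX_r=\lim_{m\to\infty}\cJ^w_{s,t}(V^{(m)}).
\]
\end{enumerate}
\end{definition}

Condition (i) says that $X$ is controlled by the noise up to an order greater than $1/2$. It does not involve $b$. Condition (ii) for the empty word is \eqref{eq:main}. If $\theta+\kappa>1$, no other word occurs in (ii), and (i) determines $\bY$ from $X$. This is the case for the solutions below whenever $H>1/4$.

\begin{theorem}\label{thm:main}
Let $H\in(0,1/2)$ and let Assumptions \ref{asn:lift} and \ref{asn:coef} hold. There is a flow $(\Phi_{s,t})$ of $C^1$-diffeomorphisms of $\R^d$, with $\Phi_{s,t}$ being $\cF_t$-measurable, such that the following hold for every approximating sequence.
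\begin{enumerate}[(a)]
\item \emph{(Stability.)} The classical flows of $V^{(m)}$ and their first derivatives converge to those of $\Phi$ in probability, uniformly in $s,t$ and locally uniformly in $x$.
\item \emph{(Strong existence.)} Along a deterministic subsequence, almost surely, every path $t\mapsto\Phi_{s,t}(x)$ is a solution with $\theta=H+1/2$ and $\kappa$ arbitrarily close to $H$. Along the whole sequence, the limit in (ii) holds in probability.
\item \emph{(Path-by-path uniqueness.)} Almost surely, every solution $X$, on any interval, satisfies $X_t=\Phi_{s,t}(X_s)$ for all $s\le t$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (c) contains the uniqueness result of \cite{DGLL}. There, $\sigma$ is smooth and $(X,\sigma(X))$ is a controlled path with a remainder of order $2\kappa$, where $\kappa>1/3$. Its canonical lift satisfies (i) with $\theta=2\kappa$. Condition (ii) then concerns only the empty word, and holds with $\sigma^{(m)}=\sigma$ along a subsequence. Adaptedness and the moment conditions in \cite{DGLL} are therefore not needed for uniqueness.
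\end{remark}

\begin{theorem}\label{thm:sharp}
Let $H\in(1/4,1/2)$ and let $\bB$ be the Gaussian lift. In all the following examples $\sigma\sigma^*\succeq I$.
\begin{enumerate}[(a)]
\item For $d=2$ there is an example with $b\in\cC^{1-1/(2H)}$ and constant $\sigma$, and one with $b=0$ and $\sigma\in\cC^{1/(2H)}$, in which the flows of the mollified equations have no $C^1$ limit, in the sense of locally uniform convergence in probability.
\item Let $1<\gamma<1/(2H)$, $d=6$, $d_0=8$ and $b=0$. There is $\sigma\in\cC^\gamma$ such that no adapted process starting from $0$ is almost surely a solution, for any sequence of mollifications $\sigma^{\ell_m}$ with $\ell_m\to0$. The solutions of the mollified equations starting from $0$ do not converge in probability in $C([0,1])$.
\end{enumerate}
\end{theorem}

\begin{remark}
Thus, for the Gaussian lift, \eqref{eq:range} is exactly the range in which Theorem \ref{thm:main} holds in all dimensions. We do not decide whether strong well-posedness without differentiability survives at $\gamma=1/(2H)$, nor whether the condition on $\gamma$ is optimal for $H\le1/4$. In general the flow depends on the lift, as it already does for smooth coefficients.
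\end{remark}

\section{Preliminaries}
By lowering the exponents, we may assume until the end of Section \ref{sec:proof} that
\[
\gamma=\alpha-1+\frac1H,\qquad \frac1{2H}<\gamma<\min\Big(k_H+1,\frac1H-1\Big),
\]
and that the approximating sequence converges in $\cX=\cC^\alpha\times(\cC^\gamma)^{d_0}$. In particular $\alpha<0$. Set
\[
\eta=\frac14\Big(\gamma-\frac1{2H}\Big),\qquad 0<\eps\le\frac{\eta H}4,\qquad H_-=(1-\eps)H,\qquad M=\Big\lceil\frac3{\eps H}\Big\rceil ,
\]
where $\eps$ is any number in the stated range.

Give the letter $0$ the weight $\|0\|=1/H$ and the letters $j\ge1$ the weight $1$, and let $\|w\|$ be the total weight of a word. Let $\bZ$ be the canonical extension of $\bB$ to a rough path above $Z$. Apart from $Z^0$, its components not covered by Assumption \ref{asn:lift} have $H\|w\|>1$, and are obtained from shorter ones by the sewing lemma. Hence the measurability, polynomial and moment properties in that assumption hold for every $\bZ^w$, with $\|w\|$ in place of $|w|$ in the exponent. We write
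\[
\bZ^{[\ell]}_{s,t}=\big(\ell^{-\|w\|}\bZ^w_{s,t}\big)_{1\le|w|\le M},\qquad |f|_\ell=\max_{0\le i\le d_0}\ell^{\|i\|-1}|f_i| .
\]

\subsection{Analytic smoothing}
\begin{lemma}\label{lem:smooth}
Let $\|f\|_\cX\le1$, $K\ge1$, $\ell\le1$ and $\ell/2\le\ell'\le\ell''\le1$. If $x\in\R^d$ and $x'\in\ball(x,K\ell)$, then at $x'$
\[
|f^{\ell'}|_\ell\lesssim_K1,\qquad|f^{\ell'}-f^{\ell''}|_\ell\lesssim_K(\ell'')^\gamma,\qquad|f^\ell-T_xf|_\ell\lesssim_K\ell^\gamma .
\]
\end{lemma}
\begin{proof}
The functions $\psi(\cdot+iy)$, with $y$ bounded, are bounded in the Schwartz space. If $g$ has spectrum in $\{|k|\le4/\ell\}$, then $g=g^{\ell/4}$, and so $|g(x')|\lesssim\|g\|_{L^\infty(\R^d)}$. The $0$-th entries are then controlled by $\ell^{1/H-1}\|f_0^{\ell'}\|_\infty\lesssim\ell^{1/H-1+\alpha}=\ell^\gamma$. For $j\ge1$, the first two bounds follow from $\|f_j^{\ell'}-f_j\|_\infty\lesssim(\ell')^\gamma$. The third follows because mollification preserves polynomials and $|f_j-(T_xf)_j|\lesssim|\cdot-x|^\gamma$.
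\end{proof}

\subsection{The Euler estimate}
Let $\cU=(\cU_0,\dots,\cU_{d_0})$ be holomorphic vector fields on a subset of $\C^D$. Their rescaled jet is
\[
j_\ell\cU=\big(\ell^{|\beta|+\|i\|-1}\partial^\beta\cU_i\big)_{0\le i\le d_0,\ |\beta|\le M}.
\]
By Cauchy's estimates, $|j_\ell\cU(z)|\lesssim\sup_{\ball(z,\ell/2)}|\cU|_\ell$. View the $\cU_i$ as derivations. Each term of $\cU_{w_1}\cdots\cU_{w_k}\id$ contains $k-1$ derivatives, so $\ell^{\|w\|-1}\cU_{w_1}\cdots\cU_{w_k}\id=Q_w(j_\ell\cU)$ for a universal polynomial $Q_w$. For constant fields this vanishes when $|w|\ge2$. Put
\[
\cE_\ell[\cU](z,\xi)=\ell\sum_{1\le|w|\le M}Q_w\big(j_\ell\cU(z)\big)\xi_w .
\]
At $\xi=\bZ^{[\ell]}_{s,t}$ this is the increment of the Euler scheme of order $M$.

\begin{lemma}\label{lem:euler}
Let $|\cU|_\ell\le C_0$ on $\ball(z_0,\ell)$. Suppose that
\begin{equation}\label{eq:good}
|\bZ^w_{u,v}|\le|v-u|^{H_-\|w\|},\qquad1\le|w|\le M,
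\end{equation}
for $s\le u\le v\le t$, and that $\delta=|t-s|^{H_-}/\ell$ is small enough in terms of $C_0$. Then the flow $\Phi^\cU_{s,t}$ of $dz=\cU(z)\,d\bZ$ is defined and holomorphic on $\ball(z_0,\ell/2)$, and there
\[
|\Phi^\cU_{s,t}(z)-z|\lesssim\ell\delta,\qquad\big|\Phi^\cU_{s,t}(z)-z-\cE_\ell[\cU](z,\bZ^{[\ell]}_{s,t})\big|\lesssim\ell\delta^M .
\]
If $\cU'$ satisfies the same hypothesis and $|\cU-\cU'|_\ell\le a$, then $|\Phi^\cU_{s,t}-\Phi^{\cU'}_{s,t}|\lesssim\ell(a+\delta^M)$.
\end{lemma}
\begin{proof}
Replace $z$ by $(z-z_0)/\ell$ and $Z^i$ by $\ell^{-\|i\|}Z^i$. The new driver has homogeneous $1/H_-$-variation $O(\delta)$ on $[s,t]$. The new fields are bounded on the unit ball. After a cutoff that leaves them unchanged on the ball of radius $3/4$, all their derivatives are bounded. For such fields the solution moves by $O(\delta)$, and it differs from its Euler scheme of order $M$ by $O(\delta^M)$ \cite[Theorem 10.14, Corollary 10.15]{FV}. For small $\delta$ it does not see the cutoff. It is holomorphic in $z$ as a uniform limit of flows of holomorphic ODEs. The last claim holds because $Q_w$ is locally Lipschitz.
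\end{proof}

\subsection{A conditional estimate}
The next lemma is the only place where nondegeneracy is used.

\begin{lemma}\label{lem:cancel}
Let $v<s$, and let $A$ be an $\cF_v$-measurable $d\times d_0$ matrix with $AA^*\succeq\lambda I$. Let $g$ be an $\cF_v$-measurable random function on $\R^d$, with $|g|\le1$ and spectrum in $\{1/\ell\le|\cdot|\le4/\ell\}$. If $P$ is a polynomial of degree $k$ in $W$, then for $p\ge2$
\[
\big\|\E_v\big(g(AB_{v,s})P\big)\big\|_p\lesssim_{k,M,\lambda}\big(\ell|s-v|^{-H}\big)^{2M}\|P\|_p .
\]
\end{lemma}
\begin{proof}
Write $B_{v,s}=\E_vB_{v,s}+\varsigma\cN$, where $\cN$ is a standard Gaussian vector independent of $\cF_v$ and $\varsigma\gtrsim|s-v|^H$. Let $\mathsf H_\beta$ be the orthonormal Hermite polynomials. The product of $\mathsf H_\beta(\cN)$ with an element of $L^2(\cF_v)$ has no chaos component of order below $|\beta|$. Therefore
\[
\E(P\,|\,\cF_v,\cN)=\sum_{|\beta|\le k}P_\beta\mathsf H_\beta(\cN),\qquad P_\beta=\E_v\big(P\mathsf H_\beta(\cN)\big),\qquad\|P_\beta\|_p\le\|P\|_p .
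\]
It remains to bound $\E\big(g(c+\varsigma A\cN)\mathsf H_\beta(\cN)\big)$ for deterministic $g,c,A$. By the condition on the spectrum, $g=\Delta^M\tilde g$ with $\|\tilde g\|_\infty\lesssim\ell^{2M}$. Each derivative $\partial_i$ of $\tilde g$ is a derivative in $\cN$ along the vector $\varsigma^{-1}A^*(AA^*)^{-1}e_i$, of length at most $\varsigma^{-1}\lambda^{-1/2}$. Integrating by parts $2M$ times against the Gaussian density gives the claim.
\end{proof}

\section{Properties of the flows of the mollified equations}
To handle iterated integrals later, we couple \eqref{eq:main} to a linear equation. A \emph{linear extension} with parameter $\varrho\in(0,1]$ is a system of vector fields on $\R^D=\R^d\times\R^{d'}$, $d'\ge0$, of the form
\[
\cV_i(z)=\big(V_i(x),\ A_i(x)+\varrho^{-1}A_i'(x)y\big),\qquad z=(x,y),
\]
where $V$ satisfies Assumption \ref{asn:coef} and $V,A,A'$ have norms at most $\Gamma$ in $\cX$. Let $\cV^\ell$ be its mollification in $x$. Let $\Phi^n_{s,t}$ be the flow of $\cV^{2^{-n}}$ on $\C^D$, defined up to explosion. It is affine in $y$ and maps real points to real points. The first two bounds of Lemma \ref{lem:smooth} hold for $\cV$ on the convex set
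\[
\cS_K(\ell)=\{(x,y)\in\C^D:\ |\Im x|<K\ell,\ |y|<K\varrho\}.
\]
If $\ell\le\varrho$, the $\ell$-neighbourhood of $\cS_K(\ell)$ lies in $\cS_{K+1}(\ell)$, so these bounds also hold for the jets.

Let $h_n$ be the largest integer power of $2$ with $h_n^{H_-}\le2^{-n(1+\eps)}$. Let $\cG_N$ be the event that \eqref{eq:good} holds whenever $0\le v-u\le h_N$. The moment bounds with some $\kappa\in(H_-,H)$ give $\P(\cG_N^c)\lesssim2^{-N}$.

In this section, constants and the meaning of ``$N$ large'' depend only on $H,\gamma,\eps,\lambda,\Gamma$, the dimensions, the lift, and the order of the moment considered. They do not depend on $\varrho$.

\begin{proposition}\label{prop:flow}
Let $N$ be large and $\varrho\ge2^{-N(1-4\eps)}$. There is an event $\Omega_N\subset\cG_N$ with $\P(\Omega_N^c)\lesssim2^{-N}$ on which
\begin{gather}
|\Phi^n_{s,t}(z)-z|\le2^{-N},\qquad|\nabla\Phi^n_{s,t}(z)-I|\le2/3,\label{eq:flow1}\\
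|(\Phi^{n+1}_{s,t}-\Phi^n_{s,t})(z)|+2^{-n}|\nabla(\Phi^{n+1}_{s,t}-\Phi^n_{s,t})(z)|\le2^{-n(1+\eta)}h_N^{1/2}\label{eq:flow2}
\end{gather}
for all $n\ge N$, all $0\le t-s\le h_N/2$, and all real $z=(x,y)$ with $|x|\le h_N^{-2}$ and $|y|\le\varrho/2$.
\end{proposition}

The proof is an induction on $n$, and we first set up one step of it. Fix an interval $[S,S+h_N]\subset[0,1]$. Let $\cK$ be the set of real $(x,y)$ with $|x|\le h_N^{-2}+1$ and $|y|\le\varrho$. Let $\cO(r)$ be its open $r$-neighbourhood in $\C^D$, a convex set. Let $E_n\subset\cG_N$ be the event that, for all $t\in[S,S+h_N]$, the map $\Phi^n_{S,t}$ is defined on $\cO(2^{-n})$ and satisfies there
\begin{equation}\label{eq:ind}
\max\big(2^N|\Phi^n_{S,t}-\id|,\ |\nabla\Phi^n_{S,t}-I|\big)\le\frac14-\frac1n .
\end{equation}

Fix $n\ge N$ and write $\ell=2^{-n}$, $h=h_n$, $t_k=S+kh$ and $\phi_t=\Phi^n_{S,t}$. Let $\tau$ be the smallest integer power of $2$ with $\tau^H\ge\ell^{1-\eps}$, and put
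\[
q=\tau/h,\qquad L=\ell^{1-3\eps},\qquad\Lambda=\ell^{\gamma-2\eta}.
\]
Thus the noise moves less than $\ell$ in time $h$, while in time $\tau$ it typically moves more than $\ell$ and less than $L$. From $(1+\eps)/(1-\eps)\le1+3\eps$, $4\eps\le\eta H$ and $\gamma<1/H$ we get
\begin{gather*}
h^{-1}\lesssim\ell^{-1/H-\eta},\qquad q\lesssim\ell^{-\eta},\qquad qL^\gamma\lesssim\Lambda,\qquad\tau^{H_-}\lesssim L\ell^\eps,\\
L\le\varrho\ell^\eps,\qquad L^2\le\ell,\qquad\ell^{\eps M}\le\ell^{1+2\gamma}.
\end{gather*}
Since $\gamma=1/(2H)+4\eta$, it follows that
\begin{equation}\label{eq:gain}
\ell^\gamma(q/h)^{1/2}+\ell^\gamma\Lambda/h\lesssim\ell^{3\eta},\qquad\ell^{1+\eta}\lesssim h^H .
\end{equation}

On $E_n$ we have $\phi_t(\cO(\ell))\subset\cS_{3/2}(\ell)$, because $\phi_t$ is real on $\cK$. The map $\phi_t$ is injective on $\cO(\ell)$ and has a holomorphic, $2$-Lipschitz inverse. By the contraction principle,
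\begin{equation}\label{eq:onto}
\phi_t(\ball(\zeta,r))\supset\ball(\phi_t(\zeta),r/2)\qquad\text{whenever }\ball(\zeta,r)\subset\cO(\ell),
\end{equation}
and the same holds for real balls in $\cK$. Lemmas \ref{lem:smooth} and \ref{lem:euler} give, on $\cG_N$,
\begin{equation}\label{eq:onestep}
|\Phi^{n+1}_{s,t}-\Phi^n_{s,t}|\lesssim\ell^{1+\gamma}\quad\text{on }\cS_4(\ell),\qquad0\le t-s\le h .
\end{equation}
Hence on $E_n$, for such $s,t$ in our interval, the map $\phi_t^{-1}\circ\Phi^{n+1}_{s,t}\circ\phi_s$ is holomorphic on $\cO(7\ell/8)$ and within $O(\ell^{1+\gamma})$ of the identity. We study the displacements
\[
F_k=\phi_{t_{k+1}}^{-1}\circ\Phi^{n+1}_{t_k,t_{k+1}}\circ\phi_{t_k}-\id,\qquad0\le k<h_N/h .
\]

\begin{lemma}\label{lem:expand}
Let $\zeta\in\cO(7\ell/8)$ and $k\ge q$. There is an $\cF_{t_{k+1}}$-measurable variable $\tilde F_k$ such that $|F_k(\zeta)-\tilde F_k|\lesssim\ell^{1+\gamma}\Lambda$ on $E_n$ and, for all $p\ge2$,
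\[
\|\tilde F_k\|_p\lesssim\ell^{1+\gamma},\qquad\|\E_{t_{k-q}}\tilde F_k\|_p\lesssim\ell^{1+\gamma}\Lambda .
\]
\end{lemma}
\begin{proof}
Write $v=t_{k-q}$, $s=t_k$, $t=t_{k+1}$ and
\[
R=\Phi^{n+1}_{s,t}-\Phi^n_{s,t},\qquad\cU=\cV^{\ell/2}-\cV^\ell,\qquad\pi(z,\xi)=\cE_L[\cV^L](z,\xi).
\]
In Steps 1--3 we work on $E_n$ and put $z=\phi_v(\zeta)$.

\emph{Step 1: linearising the conjugation.} By definition, $\phi_t(\zeta+F_k(\zeta))-\phi_t(\zeta)=R(\phi_s(\zeta))$. Cauchy's estimate gives $|\nabla^2\phi_t|\lesssim1/\ell$ on $\cO(15\ell/16)$. Since $\phi_t=\Phi^n_{v,t}\circ\phi_v$, we obtain
\begin{equation}\label{eq:step1}
F_k(\zeta)=\nabla\phi_v(\zeta)^{-1}\,\nabla\Phi^n_{v,t}(z)^{-1}R\big(\Phi^n_{v,s}(z)\big)+O(\ell^{1+2\gamma}).
\end{equation}

\emph{Step 2: the flow over the gap.} Let $\chi$ be the flow of $\cV^L$. Apply Lemma \ref{lem:euler} at scale $L$, with $\delta\lesssim\ell^\eps$, and then Cauchy's estimate. This shows that for $v\le r\le u\le t$ the map $\chi_{r,u}$ is $2$-Lipschitz on $\cS_3(L)$, where it equals $\id+\pi(\cdot,\bZ^{[L]}_{r,u})+O(\ell^{1+2\gamma})$.

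Let $z'\in\ball(z,\ell/16)$. By \eqref{eq:onto}, $z'\in\phi_v(\cO(\ell))$, so the points $z_i=\Phi^n_{v,t_i}(z')$ lie in $\cS_2(\ell)$. Lemmas \ref{lem:smooth} and \ref{lem:euler} at scale $\ell$ give $|z_{i+1}-\chi_{t_i,t_{i+1}}(z_i)|\lesssim\ell L^\gamma$. For $u\in\{s,t\}$,
\[
\Phi^n_{v,u}(z')-\chi_{v,u}(z')=\sum_{v\le t_i<u}\Big(\chi_{t_{i+1},u}(z_{i+1})-\chi_{t_{i+1},u}\big(\chi_{t_i,t_{i+1}}(z_i)\big)\Big)=O(q\ell L^\gamma).
\]
Using Cauchy's estimate in $z'$ for the derivative, we conclude that
\begin{equation}\label{eq:step2}
\Phi^n_{v,s}(z)=z+\pi(z,\bZ^{[L]}_{v,s})+O(\ell\Lambda),\qquad\nabla\Phi^n_{v,t}(z)=I+\nabla_z\pi(z,\bZ^{[L]}_{v,t})+O(\Lambda).
\end{equation}

\emph{Step 3: linearising in the perturbation.} On $\cS_3(\ell)$ we have $|j_\ell\cU|\lesssim\ell^\gamma$ and $|j_\ell(\cV^\ell-\cV^L)|\lesssim L^\gamma$. Lemma \ref{lem:euler} and Taylor's formula for $Q_w$ give there
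\begin{equation}\label{eq:step3}
R=\ell\sum_w\nabla Q_w(j_\ell\cV^L)[j_\ell\cU]\,(\bZ^{[\ell]}_{s,t})_w+O(\ell^{1+\gamma}L^\gamma).
\end{equation}
Also $|\nabla R|\lesssim\ell^\gamma$ on $\cS_3(\ell)$, by \eqref{eq:onestep}. So inserting \eqref{eq:step2} and then \eqref{eq:step3} into \eqref{eq:step1} costs $O(\ell^{1+\gamma}\Lambda)$.

\emph{Step 4: separating the oscillation.} Let now $z=(x,y)\in\cS_2(\ell)$ be deterministic, and let $\xi=(\xi',\xi'',\xi''')$ range over the unit polydisc. Put
\[
\tilde\pi(z,\xi')=\pi(z,\xi')-\Big(L\sum_{j\ge1}\sigma_j(\Re x)\xi'_j,\ 0\Big).
\]
By Lemma \ref{lem:smooth}, on $\ball(z,L)$ and in the norm $|\cdot|_L$, the system $\cV^L$ is within $O(L/\varrho)$ of a constant one. Its first $d$ components are within $O(L)$ of the constant system with drift $0$ and diffusion coefficient $\sigma(\Re x)$. Consequently
\[
|\pi|+|\tilde\pi|\lesssim L,\qquad|\nabla_z\pi|\lesssim L/\varrho\le\ell^\eps,
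\]
and the first $d$ coordinates of $\tilde\pi$ are $O(L^2)$, hence $O(\ell)$. For $a\in\R^d$ define
\[
G(z,a,\xi)=\ell\big(I+\nabla_z\pi(z,\xi'')\big)^{-1}\sum_w\nabla Q_w\big(j_\ell\cV^L(z+\pi(z,\xi'))\big)\big[j_\ell\cU\big(z+(a,0)+\tilde\pi(z,\xi')\big)\big]\xi'''_w .
\]
For a fixed $K$, the argument of $\cV^L$ lies in $\cS_K(L)$ and that of $\cU$ lies in $\cS_K(\ell)$. So $G$ is holomorphic in $\xi$ and $|G|\lesssim\ell^{1+\gamma}$. Its Taylor coefficients $G_\mu(z,a)$ at $\xi=0$ obey the same bound. As a function of $a$, each $G_\mu$ is a linear combination of derivatives of $\cU$ at $z+(a,0)$. A complex translation multiplies the Fourier transform by a smooth function, so $G_\mu(z,\cdot)$ has spectrum in $\{1/\ell\le|\cdot|\le4/\ell\}$.

\emph{Step 5: conclusion.} Let $E\in\cF_v$ be the event that $z=(x,y):=\phi_v(\zeta)$ is defined, lies in $\cS_2(\ell)$, and $|\nabla\phi_v(\zeta)-I|\le1/2$. It contains $E_n$. With $\Xi=(\bZ^{[L]}_{v,s},\bZ^{[L]}_{v,t},\bZ^{[\ell]}_{s,t})$ and $a=\sigma(\Re x)B_{v,s}$, set
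\[
\tilde F_k=\mathbf 1_E\,\nabla\phi_v(\zeta)^{-1}\sum_{|\mu|\le M}G_\mu(z,a)\,\Xi^\mu .
\]
On $E_n$ we have $|\Xi|\lesssim\ell^\eps$, so the sum equals $G(z,a,\Xi)+O(\ell^{1+\gamma+\eps M})$. Since $(a,0)+\tilde\pi(z,\bZ^{[L]}_{v,s})=\pi(z,\bZ^{[L]}_{v,s})$, Step 3 gives the first claim. Each $\Xi^\mu$ is an $\cF_t$-measurable polynomial in $W$ of bounded degree, and $\|\Xi^\mu\|_p\lesssim1$. This gives the second claim. The third follows from Lemma \ref{lem:cancel}, because $\ell\tau^{-H}\le\ell^\eps$.
\end{proof}

\begin{lemma}\label{lem:step}
There is an event $E_n'\subset E_n$, with $\P(E_n\setminus E_n')\lesssim_p\ell^p$ for every $p$, on which the following holds. For all $t\in[S,S+h_N]$, the map $\Phi^{n+1}_{S,t}$ is defined on $\cO(5\ell/8)$, and there
\[
\Phi^{n+1}_{S,t}=\phi_t\circ\Psi_t,\qquad|\Psi_t-\id|\lesssim\ell^{1+2\eta}h_N^{1/2}.
\]
\end{lemma}
\begin{proof}
Let $F_{i,j}=\sum_{i\le k<j}F_k$ and $m=j-i$, and fix $\zeta\in\cO(7\ell/8)$. The terms with $k<q$ number at most $\min(q,m)\le\sqrt{qm}$, and each is $O(\ell^{1+\gamma})$. For $k\ge q$ in a fixed residue class modulo $q+1$, the variables $\tilde F_k-\E_{t_{k-q}}\tilde F_k$ are martingale differences. Apply Burkholder's inequality in each class, then Lemma \ref{lem:expand} and \eqref{eq:gain}:
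\[
\|\mathbf 1_{E_n}F_{i,j}(\zeta)\|_p\lesssim\ell^{1+\gamma}\big(\sqrt{qm}+m\Lambda\big)\lesssim\ell^{1+3\eta}(mh)^{1/2}.
\]
On $E_n$ the function $F_{i,j}$ is holomorphic, so
\[
\sup_{\cO(3\ell/4)}|F_{i,j}|^p\lesssim\ell^{-2D}\int_{\cO(7\ell/8)}|F_{i,j}|^p .
\]
The volume of $\cO(\ell)$ and the number of pairs $(i,j)$ are at most $\ell^{-C}$, with $C$ independent of $p$. By Markov's inequality, outside a subset of $E_n$ whose probability is smaller than any power of $\ell$,
\[
\sup_{\cO(3\ell/4)}|F_{i,j}|\le\ell^{1+2\eta}\big((j-i)h\big)^{1/2}\qquad\text{for all }i<j .
\]
This defines $E_n'$.

Let $\zeta\in\cO(5\ell/8)$. On $E_n'$, Cauchy's estimate shows that $F_{i,j}$ has Lipschitz constant $O(\ell^{2\eta}((j-i)h)^{1/2})$ on $\ball(\zeta,\ell/16)$. By Lemma \ref{lem:young}, the orbit $\zeta_0=\zeta$, $\zeta_{k+1}=\zeta_k+F_k(\zeta_k)$ stays within $2\ell^{1+2\eta}h_N^{1/2}$ of $\zeta$. For $t\in[t_k,t_{k+1}]$ put
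\[
\Psi_t(\zeta)=\phi_t^{-1}\circ\Phi^{n+1}_{t_k,t}\circ\phi_{t_k}(\zeta_k).
\]
By the flow property, $\phi_t(\Psi_t(\zeta))=\Phi^{n+1}_{S,t}(\zeta)$. Finally $|\Psi_t(\zeta)-\zeta_k|\lesssim\ell^{1+\gamma}\lesssim\ell^{1+3\eta}h^{1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:flow}]
Lemma \ref{lem:euler} and Cauchy's estimate give $E_N=\cG_N$. On $E_n'$ we have $|\Phi^{n+1}_{S,t}-\Phi^n_{S,t}|\lesssim\ell^{1+2\eta}$ on $\cO(5\ell/8)$. Hence the derivatives differ by $O(\ell^{2\eta})$ on $\cO(\ell/2)$. For large $N$ this is less than $\frac1n-\frac1{n+1}$, so $E_n'\subset E_{n+1}$. Therefore
\[
\P\Big(\cG_N\setminus\bigcap_{n\ge N}E_n'\Big)\le\sum_{n\ge N}\P(E_n\setminus E_n')\lesssim_p2^{-Np}.
\]
Let $\Omega_N$ be the intersection of the $E_n'$ over $n\ge N$ and over the at most $2/h_N$ intervals with $S\in\frac12h_N\mathbb Z$. Then $\P(\Omega_N^c)\lesssim2^{-N}$.

Take $s,t,z$ as in the statement, and one of these intervals containing $s$ and $t$. The real ball of radius $2^{-N}$ around $z$ lies in $\cK$. By \eqref{eq:ind} and \eqref{eq:onto}, $z\in\Phi^n_{S,s}(\cK)$ for every $n\ge N$. So $\Phi^n_{s,t}=\phi_t\circ\phi_s^{-1}$ near $z$, and \eqref{eq:ind} gives \eqref{eq:flow1}. By \eqref{eq:onto} at level $n+1$, each $z'\in\ball(z,\ell/4)$ equals $\Phi^{n+1}_{S,s}(\zeta)=\phi_s(\Psi_s(\zeta))$ for some $\zeta\in\cO(\ell/2)$. Then
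\[
|\Phi^{n+1}_{s,t}(z')-\Phi^n_{s,t}(z')|=|\phi_t(\Psi_t(\zeta))-\phi_t(\Psi_s(\zeta))|\lesssim\ell^{1+2\eta}h_N^{1/2}.
\]
Cauchy's estimate gives \eqref{eq:flow2} for large $N$.
\end{proof}

Below, convergence of flows means convergence of the maps and their first derivatives, uniformly in $s\le t$ and locally uniformly on $\R^D$.

\begin{corollary}\label{cor:limit}
Let $\varrho=1$. Almost surely, $\Phi^n$ converges to an adapted flow $\Phi$. If the coefficients are smooth, $\Phi$ is the classical flow. If the coefficients $(V,A,A')$ of a sequence of linear extensions $\cV^{(m)}$ converge in $\cX$ to those of $\cV$, then the corresponding flows $\Phi^{(m)}$ converge to $\Phi$ in probability.
\end{corollary}
\begin{proof}
By the Borel--Cantelli lemma, almost surely $\Omega_N$ occurs for all large $N$. On $\Omega_N$, \eqref{eq:flow2} gives convergence for $t-s\le h_N/2$, $|x|\le h_N^{-2}$ and $|y|\le1/2$. The flows are affine in $y$, so this extends to all bounded sets of $y$. A general $\Phi^n_{s,t}$ is a composition of $2/h_N$ such maps. By \eqref{eq:flow1}, if initially $|x|\le h_N^{-2}/2$, then all intermediate points satisfy $|x|\le h_N^{-2}$. This proves the first claim. The second is the continuity of classical rough flows in their vector fields.

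For the third, let $\Omega_N^{(m)}$ be the events for $\cV^{(m)}$. The constants are uniform for large $m$. On $\Omega_N\cap\Omega_N^{(m)}$, and on the set of $(s,t,z)$ in Proposition \ref{prop:flow}, we have for all $n\ge N$
\[
\|\Phi^{(m)}-\Phi\|_{C^1}\le C2^{-n\eta}+\|\Phi^{(m),n}-\Phi^n\|_{C^1}.
\]
For fixed $n$ the last term tends to zero as $m\to\infty$, because the mollified coefficients converge with all derivatives. Compose as before, and use $\P(\Omega_N\cap\Omega_N^{(m)})\ge1-C2^{-N}$.
\end{proof}

\section{The joint rough path along the flow}
From now on, $\Phi^n$ and $\Phi$ denote the flows on $\R^d$. Let $\hY^n_{s,t}(x)$ be the increment of the classical rough path above $(B,\Phi^n_{s,\cdot}(x))$. Let $\hJ^n_{s,t}(f;x)$ be the corresponding integrals \eqref{eq:J}.

For $f\in\cX$, consider the equations
\begin{equation}\label{eq:sig}
d\bY^{wj}=\bY^w\,dB^j,\qquad d\bY^{wa}=\bY^wV^a(X)\,dZ,\qquad d\cJ^w=\bY^wf(X)\,dZ,
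\end{equation}
where $j$ is a $B$-letter, $a$ is an $X$-letter, and $V^a$ is the $a$-th coordinate of $V$. For words of bounded length, these form a linear extension of \eqref{eq:main} with $\varrho=1$. Corollary \ref{cor:limit} therefore provides the limits
\[
\hY=\lim_n\hY^n,\qquad\hJ(f)=\lim_n\hJ^n(f^{2^{-n}}),
\]
which inherit Chen's relation along $\Phi$ and the shuffle relations. It also shows that, for an approximating sequence,
\begin{equation}\label{eq:conv}
\hJ^w_{s,t}(V^{(m)};x)\longrightarrow\hJ^w_{s,t}(V;x)=\big(\hY^{wa}_{s,t}(x)\big)_a
\end{equation}
in probability, uniformly in $s,t$ and locally uniformly in $x$.

\begin{lemma}\label{lem:graded}
Almost surely, for every $\kappa<H$, every nonempty word $w$ and every $R>0$, there is $C$ such that for $|x|\le R$ and small $t-s$
\[
\sup_n|\hY^{n,w}_{s,t}(x)|\le C|t-s|^{\kappa|w|},\qquad|\hY^w_{s,t}(x)-\bP^w_{s,t}(x)|\le C|t-s|^{H+\frac12+\kappa(|w|-1)}.
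\]
\end{lemma}
\begin{proof}
It is enough to treat a fixed $\kappa$. Take $\eps$ so small that $\varrho_N:=2^{-N(1-4\eps)}\lesssim h_N^\kappa$. In the variables $y^v=\varrho_N^{1-|v|}\bY^v$, $1\le|v|\le|w|$, the first two equations of \eqref{eq:sig} form a linear extension with parameter $\varrho_N$ and with $\Gamma$ independent of $N$. Almost surely, its event $\Omega_N$ occurs for all large $N$.

Given $s<t$, choose $N$ with $h_{N+1}<2(t-s)\le h_N$ and put $\ell=2^{-N}$. Start the extension from $(x,0)$ at time $s$. At time $t$ we have $|y|\lesssim\ell\le\varrho_N$ at every level $n$: for $n\ge N$ by \eqref{eq:flow1}, and for $n<N$ by Lemmas \ref{lem:smooth} and \ref{lem:euler}. This is the first bound.

By \eqref{eq:flow2}, the limit of $y$ differs from its value at level $N$ by $O(\ell^{1+\eta}h_N^{1/2})$. By the last claims of Lemmas \ref{lem:smooth} and \ref{lem:euler}, replacing $V^\ell$ by $T_xV$ changes that value by $O(\ell^{1+\gamma})$. Both errors are $O(h_N^{H+1/2})$ by \eqref{eq:gain}. Multiplying by $\varrho_N^{|w|-1}$ gives the second bound.
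\end{proof}

By the first bound and interpolation, $\hY^n\to\hY$ as $\kappa$-rough paths along every trajectory. Hence, for smooth $f$, $\hJ(f)$ is the integral \eqref{eq:J} against $\hY$. We use this notation for polynomial $f$ as well. From here on we fix $\eps=\eta H/4$.

\begin{lemma}\label{lem:remainder}
Let $k\in\mathbb N$, and let $f$ be smooth with $\|f\|_\cX\le\Gamma$. For large $N$ there is an event $\Omega_N(f)$, of probability at least $1-C2^{-N}$, on which
\[
|\hJ^w_{s,t}(f-T_xf;x')|+|\nabla_{x'}\hJ^w_{s,t}(f-T_xf;x')|\le Ch_N^{1/2}
\]
for $|w|\le k$, $0\le t-s\le h_N/2$, $|x'|\le h_N^{-2}$ and $|x-x'|\le2^{1-N}$. The constant $C$ and the threshold for $N$ depend on $f$ only through $\Gamma$.
\end{lemma}
\begin{proof}
Let $\Omega_N(f)$ be the event of Proposition \ref{prop:flow} for the system \eqref{eq:sig}, with words of length at most $k+k_H+1$. Put $\ell=2^{-N}$. By \eqref{eq:J-Taylor}, $\hJ^w(T_xf;x')$ is a linear combination of components of $\hY(x')$. Its coefficients are bounded together with their derivatives in $x'$, and the same formula holds at level $N$. By \eqref{eq:flow2}, it therefore suffices to prove the bound for $\hJ^{N,w}_{s,t}(f^\ell-T_xf;x')$.

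Consider the system \eqref{eq:sig} with coefficient $V^\ell$ and integrand $\ell^{-\gamma}(f^\ell-T_xf)$. By Lemma \ref{lem:smooth}, it is bounded in $|\cdot|_\ell$ on $\ball((x',0),\ell)$. By Lemma \ref{lem:euler} and linearity in the integrand, $\hJ^{N,w}_{s,t}(f^\ell-T_xf;\cdot)$ is holomorphic and $O(\ell^{1+\gamma})$ on $\ball(x',\ell/2)$. Its gradient at $x'$ is then $O(\ell^\gamma)$, and $\ell^\gamma\lesssim h_N^{1/2}$ by \eqref{eq:gain}.
\end{proof}

\section{Closing the equation}
Call a function of $(s,t)$ \emph{negligible} if it is $O(|t-s|^\mu)$ for some $\mu>1$, uniformly for small $t-s$.

\begin{proposition}\label{prop:close}
Suppose that \eqref{eq:conv} holds almost surely for all words. Then, almost surely, $X_t-\Phi_{s,t}(X_s)$ is negligible for every solution $X$.
\end{proposition}
\begin{proof}
Fix $k$. The event $\bigcap_{N\ge N_1}\Omega_N(V^{(m)})$ has probability at least $1-C2^{-N_1}$ for every $m$. By Fatou's lemma, it occurs for infinitely many $m$ with at least that probability. So almost surely, for every $k$, there are $N_1$ and an infinite set $\mathcal M$ such that Lemma \ref{lem:remainder} applies to $V^{(m)}$ for all $m\in\mathcal M$ and $N\ge N_1$. Fix an $\omega$ for which this, \eqref{eq:conv} and Lemma \ref{lem:graded} hold.

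Let $X,\bY,\kappa,\theta$ be as in Definition \ref{def:sol}, and take $k=\lfloor1/\kappa\rfloor$. Note that $\theta>1/2$ and $\theta+\kappa\gamma>1$. Put $\cD_{s,t}=\bY_{s,t}-\hY_{s,t}(X_s)$. The component $\cD^v$ vanishes if $v$ has no $X$-letter, and is negligible if $|v|>k$. By condition (i) and Lemma \ref{lem:graded}, the bound
\begin{equation}\label{eq:order}
|\cD^v_{s,t}|\lesssim|t-s|^{\vartheta+\kappa(|v|-1)}+\text{negligible}\qquad\text{for all }v
\end{equation}
holds with $\vartheta=\theta$. We shall raise $\vartheta$ above $1$.

\emph{Step 1: a bound uniform in $m$.} Let $f=V^{(m)}$ with $m\in\mathcal M$. Write $p_s=T_{X_s}f$ and $g_s=f-p_s$. In the tensor algebra truncated at level $k$, put
\[
A_{s,t}=\cJ_{s,t}(g_s)-\hJ_{s,t}(g_s;X_s).
\]
We claim that $A$ is negligible, uniformly in $m\in\mathcal M$. For $s\le u\le t$, Chen's relation gives
\begin{align*}
A_{s,t}-A_{s,u}-\bY_{s,u}\otimes A_{u,t}
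&=\bY_{s,u}\otimes\big(\cJ_{u,t}(p_u-p_s)-\hJ_{u,t}(p_u-p_s;X_u)\big)\\
&\quad+\cD_{s,u}\otimes\hJ_{u,t}(g_s;X_u)\\
&\quad+\hY_{s,u}(X_s)\otimes\big(\hJ_{u,t}(g_s;X_u)-\hJ_{u,t}(g_s;\Phi_{s,u}(X_s))\big).
\end{align*}
By \eqref{eq:J-Taylor}, the components of the first bracket are sums of the terms $\partial^\beta(p_u-p_s)_j(X_u)\,\cD^{[w,\beta,j]}_{u,t}$ with $|\beta|\le k_H$. The coefficient is $O(|X_{s,u}|^{\gamma-|\beta|})$. By \eqref{eq:order}, each term is $O(|t-s|^{\theta+\kappa\gamma})$ up to a negligible error.

For the other two lines, choose $N$ with $h_{N+1}<2(t-s)\le h_N$. We have $|\Phi_{s,u}(X_s)-X_s|\le2^{-N}$ by \eqref{eq:flow1}, and $|X_u-\Phi_{s,u}(X_s)|\lesssim|t-s|^\theta$, which is below $2^{-N}$ for small $t-s$. By Lemma \ref{lem:remainder}, both lines are $O(|t-s|^{\theta+1/2})$. Thus $\tilde A_{s,t}=\bY_{s_0,s}\otimes A_{s,t}$, where $s_0$ is the initial time of $X$, satisfies
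\[
|\tilde A_{s,t}-\tilde A_{s,u}-\tilde A_{u,t}|\le C|t-s|^\mu
\]
for small $t-s$. Here $\mu>1$, $C$, and the threshold for $t-s$ do not depend on $m\in\mathcal M$.

For each fixed $m$, $A$ is negligible. Indeed, its drift part is $O(|t-s|^{1+\kappa})$. By \eqref{eq:J-Taylor} the rest is, up to a negligible error, a bounded combination of the $\cD^{[w,\beta,j]}$ with $|\beta|\ge k_H+1>\gamma$. These are negligible by \eqref{eq:order}. So the Riemann sums of $\tilde A$ tend to zero. Repeated bisection then gives $|\tilde A_{s,t}|\le C(1-2^{1-\mu})^{-1}|t-s|^\mu$, which proves the claim.

\emph{Step 2: using the equation.} Let $\theta+\kappa|w|\le1$ and let $a$ be an $X$-letter. Send $m\to\infty$ along $\mathcal M$, with $s,t$ fixed. Condition (ii), \eqref{eq:conv} and Step 1 give
\begin{equation}\label{eq:closed}
\cD^{wa}_{s,t}=\sum_{j\ge1}\sum_{|\beta|\le k_H}\partial^\beta\sigma^a_j(X_s)\,\cD^{[w,\beta,j]}_{s,t}+\text{negligible}.
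\end{equation}
If instead $\theta+\kappa|w|>1$, then $\cD^{wa}$ is already negligible.

\emph{Step 3: raising the order.} Assume \eqref{eq:order} for some $\vartheta$. We prove it for $\vartheta+\kappa$, by induction on the number of $X$-letters in $v$. Write $v=wav'$, where $a$ is the last $X$-letter, and use a second induction on the length of the tail $v'$.

If $v'$ is empty, use \eqref{eq:closed}. The terms with $\beta=0$ involve words of length $|v|$ with fewer $X$-letters, to which the first induction applies. The other terms involve longer words, for which \eqref{eq:order} with $\vartheta$ is enough. If $v'$ is not empty, subtract the shuffle relations of $\bY$ and $\hY$ for the pair $wa$, $v'$. This gives
\[
\cD^{wav'}=\cD^{wa}\,\bB^{v'}-\sum_{\tilde v}\cD^{\tilde v},
\]
where $\tilde v$ runs over the remaining shuffles. These have the same letters as $v$ and a shorter tail. The induction is complete.

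After finitely many repetitions $\vartheta>1$. The first level of $\cD_{s,t}$ contains $X_t-\Phi_{s,t}(X_s)$, which is therefore negligible.
\end{proof}

\section{Proof of the main result}\label{sec:proof}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Phi$ be the flow of Corollary \ref{cor:limit}. It is the limit of the flows of $V^{2^{-n}}$, so it depends neither on the auxiliary exponents nor on the approximating sequence. That corollary gives (a).

On $\Omega_N$, the restriction of $\Phi_{s,t}$ to the ball of radius $h_N^{-2}/2$ is a composition of $2/h_N$ maps satisfying \eqref{eq:flow1}. It is therefore injective, has an invertible derivative, and moves points by at most $2/h_N$. By Brouwer's theorem, its image contains the ball of radius $h_N^{-2}/2-2/h_N$. Letting $N\to\infty$ shows that $\Phi_{s,t}$ is a diffeomorphism.

For $X=\Phi_{s_0,\cdot}(x)$, take $\bY_{s,t}=\hY_{s,t}(X_s)$. Lemma \ref{lem:graded} gives (i), and \eqref{eq:conv} gives (ii) in probability. Along a diagonal subsequence, \eqref{eq:conv} holds almost surely for all words. This proves (b).

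A solution for the whole sequence is also one for this subsequence, so Proposition \ref{prop:close} applies to it. The maps $\Phi_{u,t}$ are Lipschitz on bounded sets, uniformly in $u$. Hence, for $r\le u\le t$ with $u-r$ small,
\[
|\Phi_{u,t}(X_u)-\Phi_{r,t}(X_r)|\lesssim|X_u-\Phi_{r,u}(X_r)|\lesssim|u-r|^\mu
\]
with $\mu>1$. So $u\mapsto\Phi_{u,t}(X_u)$ is constant, which is (c).
\end{proof}

\section{Optimality of the exponents}
In this section $H\in(1/4,1/2)$ and $\bB$ is the Gaussian lift. We combine the last two coordinates of $B$ into a complex process $\cB$, and call the remaining ones $\bar B$. For functions on $[0,1]$, extended by zero, put
\[
\|f\|_+^2=c_H\int_\R|\hat f(k)|^2|k|^{1-2H}\,dk,\qquad\|f\|_-^2=c_H'\iint f_s\overline{f_t}\,|t-s|^{-2H}\,ds\,dt .
\]
The constants are chosen so that $\|f\|_+$ is the $L^2(\Omega)$ norm of the Wiener integral $\int f\,dB^1$, and $\|\cdot\|_-$ is the dual norm. Thus $|\int f\bar g|\le\|f\|_+\|g\|_-$. In particular, $\int_0^\cdot g$ has Cameron--Martin norm at most $\|g\|_-$.

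\begin{lemma}\label{lem:wiener}
Let $f_t=\chi(\bar B_t)e^{i\mu\bar B^j_t}$, where $\mu\ge1$ and $\chi$ is smooth, takes values in $[0,1]$, and does not depend on the $j$-th coordinate.
\begin{enumerate}[(a)]
\item $\E\|f\|_-^2\lesssim\mu^{2-1/H}$.
\item Given $\bar B$, the rough integral $\int_0^1f\,d\cB$ is the Wiener integral.
\item Fix $\bar B$, and suppose that $f\not\equiv0$ vanishes on $[0,s)$. For $c\in\C$, the law of $\Re(c\int f\,d\cB)$ given $\cB|_{[0,s]}$ is Gaussian, with standard deviation at least $|c|\,\|f\|_{L^2}^2/\|f\|_-$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from $|\E f_s\overline{f_t}|\le e^{-\mu^2|t-s|^{2H}/2}$.

The rough integral is the limit of the integrals along dyadic piecewise linear approximations of $B$. These equal $\int f^k\,d\cB$, where $f^k$ is a $\bar B$-measurable step function of mesh $2^{-k}$ and $\|f^k-f\|_\infty=O(2^{-k\kappa})$ for all $\kappa<H$. The correlations of the increments of $B$ are summable, so step functions $g$ of this mesh satisfy $\|g\|_+\lesssim2^{k(1/2-H)}\|g\|_\infty$. Taking $\kappa>1/2-H$ shows that $(f^k)$ is Cauchy in $\|\cdot\|_+$, with limit $f$. This proves (b).

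The standard deviation in (c) is $\inf_g\|cf-g\|_+$, over complex step functions $g$ supported in $[0,s]$. Pairing $cf-g$ with $f$ gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(a)]
Let $\mu_n=2^n$ and $dX^2=dB^2$, and consider either of the equations
\[
dX^1=dB^1+\sum_{n\ge1}\mu_n^{\frac1{2H}-1}\cos(\mu_nX^2)\,dt,\qquad dX^1=dB^1+\sum_{n\ge1}\mu_n^{-\frac1{2H}}\Re\big(e^{i\mu_nX^2}d\cB\big).
\]
These lacunary series have the stated regularity, and their mollifications at dyadic scales are their partial sums. The first coordinate of $\Phi^N_{0,1}(0,x^2)$ is $B^1_1+\sum_{n\le N}\Re(e^{i\mu_nx^2}\xi_n)$, where respectively
\[
\mu_n\xi_n=\mu_n^{\frac1{2H}}\int_0^1e^{i\mu_nB^2_t}\,dt,\qquad\mu_n\xi_n=\mu_n^{1-\frac1{2H}}\int_0^1e^{i\mu_nB^2_t}\,d\cB_t .
\]
If there were a $C^1$ limit, the Riemann--Lebesgue lemma would give $\mu_n\xi_n\to0$ almost surely.

In the second case, Lemma \ref{lem:wiener} shows that with probability at least $1/2$, the conditional standard deviation of $\Re(\mu_n\xi_n)$ is bounded below uniformly in $n$. In the first case let $J=\int_0^1e^{i\mu_nB^2_t}dt$ and $\tau=\mu_n^{-1/H}$. Direct computation gives $\E|J|^2\gtrsim\tau$ and $|\E_s\int_s^1e^{i\mu_nB^2_t}dt|\lesssim\tau$. So the martingale $(\E_{k\tau\wedge1}J)_k$ has initial value and increments $O(\tau)$, and $\|J\|_4\lesssim\tau^{1/2}$ by Burkholder's inequality. The Paley--Zygmund inequality then gives $\P(|\mu_n\xi_n|\ge c)\ge c$ for some $c>0$. In neither case does $\mu_n\xi_n$ tend to zero in probability.
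\end{proof}

The second example is of Tsirelson's type \cite{Tsi}. Hess-Childs and Rowan \cite{HR} used instabilities accumulating at the initial time to build counterexamples with additive noise and time-dependent drift. Our coefficient is autonomous, and four coordinates of the solution act as a clock.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(b)]
\emph{Step 1: the coefficient.} Fix $\gamma'\in(\gamma,1/(2H))$, and put $\delta=1/(2H)-\gamma'$ and $\nu=(1-\delta/2)^{-1}$. Define
\[
r_n=2^{-\nu^n},\qquad\mu_n=r_n^{-12/\delta},\qquad a_n=\mu_n^{-\gamma'},\qquad s_n=r_n^{1/(H\sqrt\nu)}.
\]
Let $\chi_n(u)=\chi(|u|/r_n)$, where $\chi$ is smooth, takes values in $[0,1]$, is supported in $(1,4)$, and equals $1$ on $[2,3]$. Let $j(n)\in\{1,2\}$ have the parity of $n$. Write $\bar B=(U,\tilde B)\in\R^4\times\R^2$. The equation for $X=(u,y)\in\R^4\times\R^2$ is
\begin{equation}\label{eq:counter}
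du=dU,\qquad dy=d\tilde B+\sum_{n\ge1}a_n\chi_n(u)\Re\big(e^{i\mu_ny^{j(n)}}d\cB\big)\,e_{j(n-1)} .
\end{equation}
The $n$-th term has $\cC^\gamma$ norm $O(\mu_n^{\gamma-\gamma'})$. So $\sigma\in\cC^\gamma$, and clearly $\sigma\sigma^*\succeq I$.

Suppose that $X$ is an adapted solution from $0$, or a limit in probability of solutions of the mollified equations. Then $u=U$, which does not vanish at positive times by Lemma \ref{lem:transient}. Away from $\{u=0\}$, $\sigma$ equals a partial sum of the series, and its mollifications converge to that sum with all derivatives. Hence $X$ solves \eqref{eq:counter} classically on every $[s,1]$ with $s>0$. For a solution this follows from Theorem \ref{thm:main}(c) applied to the partial sums, and for a limit it follows from classical stability. We show that no adapted process has this property.

\emph{Step 2: a recursion.} Let $f_n=\chi_n(U)e^{i\mu_n\tilde B^{j(n)}}$ and $\xi_n=a_n\int_0^1f_n\,d\cB$. Almost surely the following hold for all large $n$.
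\begin{itemize}
\item The function $f_n$ is supported in $(s_{n+1},s_n)$, and all other $f_m$ vanish there. This follows from Lemma \ref{lem:transient}.
\item $\|f_n\|_{L^2}^2\ge r_n^4$. Indeed, $|U|$ crosses $[2r_n,3r_n]$ and has a H\"older exponent greater than $1/4$.
\item $\|f_n\|_-\le r_n^{-1}\mu_n^{1-1/(2H)}$, by Lemma \ref{lem:wiener}(a) and the Borel--Cantelli lemma.
\end{itemize}
Put $v_n=a_n\|f_n\|_{L^2}^2/\|f_n\|_-$. Since $\mu_{n-1}=\mu_n^{1-\delta/2}$, for large $n$
\begin{equation}\label{eq:amplify}
\mu_{n-1}v_n\ge r_n^5\mu_n^{\delta/2}=r_n^{-1}.
\end{equation}
Let $Y=y-\tilde B$ and $\Theta_n=\exp(i\mu_nY^{j(n)}_{s_{n+1}})$. On $[s_{n+1},s_n]$ only the $n$-th term of \eqref{eq:counter} acts, and it leaves $Y^{j(n)}$ unchanged. Thus, for large $n$,
\begin{equation}\label{eq:rec}
\Theta_{n-1}=\exp\Big(i\mu_{n-1}\big(Y^{j(n-1)}_{s_{n+1}}+\Re(\Theta_n\xi_n)\big)\Big).
\end{equation}
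By Fubini's theorem, we may fix $\bar B$ so that all this holds almost surely in $\cB$, and so that $Y_{s_n}$ is a Borel function of $\cB|_{[0,s_n]}$.

\emph{Step 3: a small perturbation is amplified.} Fix a large $m$ and let $N>m$. Let $\cN$ be an independent complex variable whose real and imaginary parts are independent standard Gaussians. Put
\[
\cB'=\cB+r_N\,\cN\,\|f_N\|_-^{-1}\int_0^\cdot\overline{f_N}\,dt,
\]
and mark by a prime the quantities evaluated at $\cB'$. The shift has Cameron--Martin norm at most $r_N|\cN|$. So the law of $\cB'$ is absolutely continuous with respect to that of $\cB$, and \eqref{eq:rec} holds for the primed quantities. Moreover, as $N\to\infty$, the law of $\cB'$ tends to that of $\cB$ in total variation, and $\cB'-\cB\to0$ uniformly. Approximating $\Theta_m$ in $L^1$ by bounded continuous functionals, we conclude that
\begin{equation}\label{eq:stable}
\Theta_m'\to\Theta_m\quad\text{in probability as }N\to\infty .
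\end{equation}

On the other hand, the supports of the $f_n$ are disjoint. Therefore $Y'_{s_{N+1}}=Y_{s_{N+1}}$, $\xi'_N=\xi_N+r_Nv_N\cN$, and $\xi_n'=\xi_n$ for $m<n<N$. By \eqref{eq:rec} and \eqref{eq:amplify}, $\Theta'_{N-1}/\Theta_{N-1}=e^{ig}$, where $g$ is Gaussian given $\cB$, with standard deviation at least $1$. Any such Gaussian satisfies $\P(|e^{ig}-1|<r)\le Cr$, with $C$ universal.

For $m<n<N$, \eqref{eq:rec} gives $\Theta'_{n-1}/\Theta_{n-1}=e^{ig}$ with
\[
g=\mu_{n-1}(Y'-Y)^{j(n-1)}_{s_{n+1}}+\mu_{n-1}\Re\big((\Theta_n'-\Theta_n)\xi_n\big).
\]
Everything here except $\xi_n$ is determined by $\cN$ and $\cB|_{[0,s_{n+1}]}$. Condition on these. On the event $|\Theta'_n-\Theta_n|\ge r_n$, Lemma \ref{lem:wiener}(c) and \eqref{eq:amplify} show that $g$ is again Gaussian with standard deviation at least $1$. By induction downwards in $n$,
\[
\P\big(|\Theta'_m-\Theta_m|<r_m\big)\le C\sum_{n\ge m}r_n\le\frac12
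\]
for all $N>m$, provided $m$ is large. This contradicts \eqref{eq:stable}.
\end{proof}

\appendix
\section{Auxiliary lemmas}
The first lemma is a discrete, borderline form of the nonlinear Young estimate of \cite{CG}.

\begin{lemma}\label{lem:young}
Let $F_0,\dots,F_{J-1}$ be maps from $\ball(\zeta_0,r)$ to $\C^D$, and let $Jh\le1$. Suppose that each $F_{i,j}=\sum_{i\le k<j}F_k$ is bounded by $a((j-i)h)^{1/2}$ and has Lipschitz constant at most $a'((j-i)h)^{1/2}$. If $2a<r$ and $a'\lceil\log_2J\rceil\le1$, then $\zeta_{k+1}=\zeta_k+F_k(\zeta_k)$ is defined for all $k<J$, and $|\zeta_j-\zeta_i|\le2a((j-i)h)^{1/2}$ for $i\le j\le J$.
\end{lemma}
\begin{proof}
Assume the bound for all pairs of indices below $j$. Then $\zeta_0,\dots,\zeta_{j-1}$ lie in the ball, and $\zeta_j$ is defined. Put $R_{i,l}=\zeta_l-\zeta_i-F_{i,l}(\zeta_i)$, so that $R_{i,i+1}=0$. For $i<k<l\le j$,
\[
|R_{i,l}-R_{i,k}-R_{k,l}|=|F_{k,l}(\zeta_k)-F_{k,l}(\zeta_i)|\le2aa'h\sqrt{(k-i)(l-k)}\le aa'(l-i)h .
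\]
Repeated bisection gives $|R_{i,j}|\le aa'\lceil\log_2J\rceil(j-i)h\le a((j-i)h)^{1/2}$. This proves the bound for $j$.
\end{proof}

\begin{lemma}\label{lem:transient}
Let $U$ be a fractional Brownian motion in $\R^4$ with $H>1/4$. Almost surely, $U_t\ne0$ for all $t\in(0,1]$, and $\log|U_t|/\log t\to H$ as $t\to0$.
\end{lemma}
\begin{proof}
Take $\kappa\in(1/4,H)$ and cover $[1/2,1]$ by $O(r^{-1/\kappa})$ intervals of length $r^{1/\kappa}$. The probability that $U$ oscillates by more than $r$ on one of them is smaller than any power of $r$. At each endpoint, $\P(|U_t|\le2r)\lesssim r^4$. Hence $\P(\inf_{[1/2,1]}|U|\le r)\lesssim r^{4-1/\kappa}$. By scaling, $U$ has no zero in $(0,1]$. Scaling and the Borel--Cantelli lemma also give $|U_t|\ge t^{H'}$ for small $t$, for every $H'>H$. H\"older continuity gives the matching upper bound.
\end{proof}

\end{document}
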